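# The hopcount of first passage percolation on random graphs with infinite variance degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of edges on the optimal path between two uniform vertices of the configuration model, for edge weights with a log-concave density. Under weak conditions on the degrees, which include no moment assumption, we prove that this *hopcount* is either tight around its median or asymptotically normal. For power-law degrees with exponent $\tau\in(2,3)$ and weight distributions that are flatter than any power, we show that it is asymptotic to $2\log\lambda_n/|\log(\tau-2)|$, where $\lambda_n$ is a Malthusian parameter. This formula covers explosive and conservative weights alike, and yields a continuum of universality classes between $\log\log n$ and $\log n$. We also give an integral test for tightness, and find a Gaussian regime in which the variance is of smaller order than the mean.

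*Keywords:* configuration model, first passage percolation, hopcount, total positivity, universality.

## 1. Introduction

### 1.1 The model

Traffic in a network tends to follow the cheapest route, while its delay often depends on the number of links on that route. First passage percolation on a random graph models both quantities. This paper is about the second.

In the configuration model, vertex $i\in[n]$ has $d_i$ half-edges, and the $\ell_n=\sum_i d_i$ half-edges are matched uniformly at random. Loops and multiple edges are kept. The edges carry i.i.d. weights distributed as $Y\ge0$, with density $f$, distribution function $F$ and tail $\bar F=1-F$.

Let $u,v$ be independent uniform vertices. We write $W_n=W_n(u,v)$ for the least weight of a path between them, and $H_n=H_n(u,v)$ for the number of edges on that path. Both are infinite if $u$ and $v$ are not connected.

Throughout, **$f$ is log-concave**. Hence $f$ is bounded and unimodal, the functions $f/\bar F$ and
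$$\rho:=F/f$$
are nondecreasing on the support, and $\bar F(y+y')\le\bar F(y)\bar F(y')$. The degrees satisfy one of two conditions.

* **(D1)** They are deterministic with even sum, $\min_i d_i\ge2$, $\liminf\ell_n/n>2$ and $\max_i d_i=o(\ell_n)$.
* **(D2)** They are i.i.d. copies of $D\ge2$ with $\mathbb P(D>x)\asymp x^{-(\tau-1)}$ and $\tau\in(2,3)$. If their sum is odd, we add one to $d_n$.

Under (D2) we put $\alpha=\tau-2$ and $\beta=1/\alpha$.

**Notation.** The letters $c,C$ denote positive constants, and subscripts indicate further dependence. We write $O_{\mathbb P}(1)$ for a tight sequence and w.h.p. for "with probability tending to one".

### 1.2 Previous results

Bhamidi, van der Hofstad and Hooghiemstra [6] proved that, under an $X^2\log X$ condition on the degrees, $H_n$ obeys a central limit theorem for every weight density. The mean and variance are both of order $\log n$. Under (D2), they had earlier treated exponential weights [5], where mean and variance are asymptotic to $\frac{2(\tau-2)}{\tau-1}\log n$.

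Baroni, van der Hofstad and Komjáthy [3] showed that universality fails under (D2). If the associated branching process explodes, then $W_n$ converges to a sum of two explosion times. If the weights are bounded away from zero, then $H_n\sim2\log\log n/|\log(\tau-2)|$. In [4] they proved tightness around this value for $Y=1+X$ with $X$ explosive. Adriaans and Komjáthy [1] found the first order of $W_n$ for all conservative (that is, non-explosive) weights, but obtained only a lower bound on $H_n$.

These papers leave three questions about infinite variance degrees.

1. How does $H_n$ behave for explosive weights? [3]
2. Does $H_n$ always satisfy a central limit theorem, and is its variance then of the order of its mean? [6]
3. For conservative weights, when is $H_n-2\log\log n/|\log(\tau-2)|$ tight? [1]

### 1.3 Our results

Let $\mu_n$ be a median of $H_n$. Let $\sigma_n$ be the interquartile range of $H_n$ divided by that of the standard normal law.

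**Theorem 1.1 (Gaussian or tight).** *Assume (D1) or (D2), and let $f$ be any log-concave density, possibly depending on $n$. Then $\sigma_n^2=O(\mu_n)$ and $\mu_n=O(\log n)$. Moreover, along any subsequence:*

*(a) if $\sigma_n\to\infty$, then $(H_n-\mu_n)/\sigma_n$ converges in distribution to a standard normal variable;*

*(b) if $\sigma_n$ is bounded, then $H_n-\mu_n$ is tight.*

To identify $\mu_n$ and $\sigma_n$, we fix $f$ and strengthen (D2) to
$$\mathbb P(D>x)=cx^{-(\tau-1)}\big(1+O(x^{-\eta})\big)\quad\text{for some }\eta>0. \tag{1.1}$$
The mean forward degree in the graph has order $\nu_n:=n^{(3-\tau)/(\tau-1)}$. Define the Malthusian parameter $\lambda_n$ by
$$\nu_n\,\mathbb E\big[e^{-\lambda_nY}\big]=1. \tag{1.2}$$
We consider two kinds of flat weight distributions.

* **(F1)** The support of $Y$ is bounded away from $0$.
* **(F2)** $f$ is positive on $(0,\infty)$, it is $C^1$ on $\mathbb R$ with bounded derivative, and $\rho'(y)\to0$ as $y\downarrow0$.

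The condition $\rho'\to0$ is von Mises' condition for the minimum of the weights to have a Gumbel limit. Put $I_n=0$ under (F1). Under (F2), put
$$\varepsilon(\lambda)=\sup\{\rho'(y):\rho(y)\le1/\lambda\},\qquad I_n=\int_1^{\lambda_n}\varepsilon(\lambda)\frac{d\lambda}{\lambda}=o(\log\lambda_n).$$

**Theorem 1.2 (Size of the hopcount).** *Assume (D2) and (1.1), and let*
$$h_n=\frac{2\log\lambda_n}{|\log(\tau-2)|}.$$
*For every log-concave $f$, we have $H_n\le h_n+O_{\mathbb P}(1)$. Under (F1) or (F2), we also have $H_n\ge h_n-CI_n-O_{\mathbb P}(1)$. In that case $H_n/h_n\to1$ in probability, and $H_n-h_n$ is tight whenever $I_n$ is bounded.*

**Theorem 1.3 (Anomalous variance).** *Assume (D2), (1.1) and (F2). Suppose that $\rho(y)=y/a(\log(1/y))$ for $y\le e^{-x_0}$, where $a$ increases to infinity, $a(x)=O(x)$ and $a'(x)=O(a(x)/x)$. Define $\theta_n$ by $F(\theta_n)=1/\nu_n$. Then case (a) of Theorem 1.1 holds, with*
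$$\sigma_n^2\sim\frac{2(3-\tau)^2}{(\tau-2)|\log(\tau-2)|^3}\int_{x_0}^{\log(1/\theta_n)}\frac{dx}{a(x)}.$$

We have $\lambda_n\asymp\max_y y^{-1}\log(\nu_nF(y))$; see Section 4.1. This gives the following examples. In the last four rows, $\gamma>0$ and $f$ is continued away from $0$ in any log-concave way that satisfies (F2).

| $F(y)$ near $0$ | Centering of $\frac12\lvert\log(\tau-2)\rvert H_n$ | Fluctuations |
|---|---|---|
| $0$ | $\log\log n$ | tight |
| $\exp(-e^{y^{-\gamma}})$ | $\log\log n+\gamma^{-1}\log\log\log n$ | tight |
| $\exp(-y^{-\gamma})$ | $(1+1/\gamma)\log\log n$ | tight |
| $\exp(-\lvert\log y\rvert^\kappa)$, $\kappa>2$ | $(\log\nu_n)^{1/\kappa}+(1-1/\kappa)\log\log n$ | tight |
| $\exp(-\lvert\log y\rvert^\kappa)$, $1<\kappa\le2$ | $(1+o(1))(\log\nu_n)^{1/\kappa}$ | Gaussian |

In the last row, $\sigma_n^2$ has order $(\log n)^{2/\kappa-1}$ for $\kappa<2$, and order $\log\log n$ for $\kappa=2$. For weights that are log-normal near zero, the hopcount is likewise Gaussian, with $\mu_n\asymp\sqrt{\log n}$ and $\sigma_n^2\asymp\log\log n$.

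### 1.4 Overview of the proofs

1. *Reduction to a branching process.* We grow two balls around $u$ and $v$ until shortly before they meet. A switching argument, which is exact in the finite graph, compares $H_n$ with the depths of the last vertices added to these balls.
2. *Total positivity.* Along the ancestral line of such a vertex, the remaining passage time is a Markov chain with a totally positive kernel. Its absorption time is, up to a small error, a sum of independent log-concave variables. This gives Theorem 1.1.
3. *Growth rates.* The exponential growth rate seen by the chain is multiplied by about $1/(\tau-2)$ at each step. It starts at order $1$ and ends at order $\lambda_n$. This gives Theorem 1.2, and a martingale central limit theorem for the growth rate gives Theorem 1.3.

The exchange of two paths at their first crossing is in the spirit of Karlin and McGregor [9]. Total positivity of absorption times goes back to Karlin [8]; see also [2]. The exchangeability bound in Lemma 2.4 is modelled on [5]. For exponential lifetimes, the behaviour of a branching process near explosion is studied in [7].

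### 1.5 Discussion and related problems

The table shows that the explosive class of [3] splits into a continuum of classes for the hopcount. It also answers both parts of Question 2 negatively, even for explosive weights. The explosion threshold, which is $\gamma=1$ in the second row [1], plays no role for the hopcount.

If the support of $Y$ reaches $0$, then $\lambda_n/\log n\to\infty$. So, among the weights satisfying (F1) or (F2) with $I_n$ bounded, the sequence in Question 3 is tight exactly when the weights are bounded away from zero.

Our results have limits. Log-concavity is essential to the method. When $F$ vanishes like a power, we prove Theorem 1.1 and the upper bound in Theorem 1.2, but that bound need not be sharp. We do not prove that boundedness of $I_n$ is necessary for tightness in general, although the last two rows of the table show that the test is sharp in that family. We do not treat the erased configuration model.

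## 2. Preliminaries

### 2.1 The marked branching process

Under (D1), let $D$ be the degree of a uniform vertex. In both settings, let $B+1$ be the size-biased version of $D$. Then $B\ge1$ and $\mathbb P(B\ge2)\ge c$. Put
$$\varphi(x)=1-\mathbb E[(1-x)^B].$$

Consider the Galton–Watson tree with offspring law $B$ and i.i.d. edge weights with density $f$. The birth time of an individual is its weighted distance from the root. Mark each individual independently with probability $q$. Let $T$ be the birth time of the first marked individual and $N$ its generation. These are well defined even if the process explodes, since each successive birth is marked with probability $q$.

In the *modified tree*, the root has $D$ children and is never marked. There we denote the generation of the first marked individual by $\hat N_q$.

Let $G$ and $K$ be the distribution functions of $T$ and of the independent sum $Y+T$, and let $k$ be the density of $K$. Splitting at the root gives
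$$G=q+(1-q)\varphi(K),\qquad K(t)=\int_0^tf(t-s)G(s)\,ds,\qquad k(t)=\int_{[0,t]}f(t-s)\,G(ds). \tag{2.1}$$
Thus $G$ has an atom $q$ at zero and density $g=(1-q)\varphi'(K)k$ elsewhere.

Let $w_0,\dots,w_N$ be the ancestral line of the first marked individual, and let $t_i$ be $T$ minus the birth time of $w_i$. Given $T=t>0$, the winning edge and subtree at the root are distributed as an independent edge and tree conditioned on $Y+T=t$. Hence $(t_i)$ is a decreasing Markov chain with kernel
$$P(t,ds)=\frac{f(t-s)\,G(ds)}{k(t)}, \tag{2.2}$$
and it is absorbed at $0$ at step $N$. The modified tree gives the same kernel with a different initial law.

We write $N(t,r)$ for the number of steps that the chain needs to get from $t$ into $[0,r]$, and we put $\Omega=G/(1-G)$.

**Lemma 2.1 (Drift).** *Uniformly in $q$ and $f$, we have $\mathbb E[\Omega(t_1);t_1>0\mid t_0=t]\le(1-c)\Omega(t)$.*

*Proof.* The measure $\bar F(t-s)G(ds)$ on $[0,t]$ has mass $G(t)-K(t)$. We obtain $P(t,ds)$ by reweighting it with $(f/\bar F)(t-s)$, which is nonincreasing in $s$. Therefore
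$$P(t,(s,t])\le\frac{G(t)-G(s)}{G(t)-K(t)}.$$
Also $G-K\ge\varphi(K)-K\ge cK(1-K)$ and $G(1-G)\le(G-K)+K(1-K)$. Hence $G-K\ge cG(1-G)$.

So with probability at least $1/2$, either $t_1=0$ or $G(t_1)\le G(t)-cG(t)(1-G(t))$. In the second case $\Omega(t_1)\le(1-c/2)\Omega(t)$. In all cases $\Omega(t_1)\le\Omega(t)$. ∎

By Markov's inequality,
$$\mathbb EN(t,r)\le C\big(1+\log(\Omega(t)/\Omega(r))\big)\qquad(0\le r<t). \tag{2.3}$$
Similarly, if $t_0$ has law $G$, then with probability at least $1-\delta$,
$$K(t_i)\le G(t_i)\le C_\delta e^{-ci}\quad\text{for all }i<N. \tag{2.4}$$

### 2.2 From the graph to the branching process

Put $b=\ell_n/(\sum_id_i^2)^{1/2}\le\sqrt n$. Let $c_n=b$ under (D1), and $c_n=n^{\alpha/(1+\alpha)}$ under (D2). In both cases $c_n\to\infty$.

**Proposition 2.2 (Reduction).** *For every $\delta>0$ there are $A,C$ such that the following holds with $q=A/c_n$. For large $n$, all $j$ and all $p\in[q,1)$,*
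$$\mathbb P(\hat N_p+\hat N_p'\ge j+1)-\delta\le\mathbb P(H_n\ge j)\le\mathbb P(\hat N_q+\hat N'_q\ge j-C)+\delta.$$
*Here primes denote independent copies.*

Let $\mathsf{SWG}^u_m$ consist of $u$ and the $m$ vertices closest to it, together with their tree of optimal paths. Let $M,M'$ be independent geometric variables on $\{1,2,\dots\}$ with parameter $p$. We call $\mathsf{SWG}^u_M$ and $\mathsf{SWG}^v_{M'}$ *the balls*, and let $N_u,N_v$ be the depths of their last vertices. The *age* of a vertex in a ball, or of its half-edges, is the radius of the ball minus the distance of that vertex from the centre.

**Lemma 2.3 (Coupling).** *Let $p\ge A/c_n$. Up to an error that vanishes as $n\to\infty$ and then $A\to\infty$, the balls exist and are disjoint, and $(N_u,N_v)$ can be coupled to equal $(\hat N_p,\hat N'_p)$.*

*Proof.* Condition on the degrees. Run two branching processes from $u$ and $v$ until their $M$th and $M'$th births. Each newborn picks an independent uniform half-edge and is labelled by its vertex. Its children correspond to the other half-edges of that vertex. With $m=M+M'$, an outcome has density
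$$\ell_n^{-m}\prod_{\text{tree edges }e}f(y_e)\prod_{\text{unused half-edges }h}\bar F(\mathrm{age}_h).$$

Suppose that all labels are distinct. In the graph, the $m$ prescribed pairs occur with probability at least $\ell_n^{-m}$. They form the balls if every other edge at these vertices is heavier than the ages of its ends. Given the matching, this has probability at least the last product. So the total variation error is at most the probability of a repeated label. Under (D1), that probability is at most $\mathbb E[m^2]/b^2+(1+2\mathbb Em)/n\le C/A^2+o(1)$.

Under (D2) we also average over the degrees. Fix values for the degrees of the $m+2$ labels, and let $\kappa$ be their sum. Consider the probability that the labels are distinct, differ from $n$, and have these degrees. Apply Jensen's inequality to the factor $\ell_n^{-m}$. This shows that the probability is at least its value for independent copies of $D,D,B+1,\dots,B+1$, multiplied by
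$$\Big(1-\frac{m+2}n\Big)^{m+2}\Big(1+\frac{\kappa}{n\mathbb ED}\Big)^{-m}.$$
For these independent copies, $m=O_{\mathbb P}(c_n/A)$ and $\kappa=O_{\mathbb P}((c_n/A)^{1/\alpha})$. Since $c_n^{1+1/\alpha}=n$ and $c_n^2=o(n)$, the factor tends to one in the stated limit. ∎

**Lemma 2.4 (The middle of the path).** *W.h.p., $u$ and $v$ are connected. For $p=A/c_n$ with $A$ fixed, the number $L$ of vertices of the optimal path outside the balls is tight.*

*Proof.* Condition on the degrees. Under (D2), $b/c_n$ and $c_n/b$ are tight and $\ell_n/n\to\mathbb ED>2$. Fix $\zeta$ small and $\Lambda$ large, and put $m=\lceil\Lambda b\rceil$.

*Step 1: exploration.* In the *directed model*, each half-edge has its own weight, which is paid on leaving its vertex through it. Given the matching, the tree of optimal paths from $u$ has the same density in both models, namely
$$\prod_{\text{tree edges}}f(y_e)\prod_{\text{other edges }\{x,y\}}\bar F\big(|W_n(u,x)-W_n(u,y)|\big).$$

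We explore the directed model as follows. A half-edge becomes alive when its vertex is discovered. Unless it is paired earlier, it dies when its weight has elapsed. We then draw i.i.d. uniform half-edges until we find another unpaired one, and pair the two.

Call a draw a *repeat* if its vertex is $u$ or has been drawn before. The first $j$ draws contain at most $2j^2/b^2$ repeats on average. Let $V_j$ be the total degree of the vertices found by draw $j$, including $u$. Let $S_j$ be the number of their unpaired half-edges. Then $S_j\ge\sum(d-2)-2\cdot\#\text{repeats}$, where the sum runs over these vertices.

With probability $1-O(\zeta^2)-o(1)$, all of the following hold:

* there is no repeat up to draw $\zeta b$;
* there are at most $\sqrt b$ repeats up to draw $2m$;
* for each $j\in[\zeta b,2m]$, at least $cj$ of the first $j$ draws have degree at least $3$.

On this event the exploration finds $m$ vertices within $2m$ draws, and $S_j\ge cV_j$ for $j\in[\zeta b,2m]$.

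Let $p_i=d_i/\ell_n$, so that $\sum p_i^2=b^{-2}$ and $p_i\le1/b$. The total $p$-mass of the vertices found in $\lceil b\rceil$ draws has mean at least $1/(2b)$ and second moment at most $C/b^2$. The Paley–Zygmund inequality, applied to independent batches of draws, gives $V_m\ge c\ell_n/b$ with probability at least $1-Ce^{-c\Lambda}$.

*Step 2: collision.* In the directed model, stop after $m$ discoveries from $u$ and then explore from $v$. By Step 1, each pairing hits $\mathsf{SWG}^u_m$ with probability at least $c/b$. Hence $\mathsf{SWG}^u_m$ and $\mathsf{SWG}^v_m$ are disjoint with probability at most $Ce^{-c\Lambda}+O(\zeta^2)+o(1)$.

In the undirected model, consider the event that $W_n$ exceeds the sum of the radii of these two sets. Given the matching, compare the density of two given disjoint trees on this event with their density in the directed model. The only difference comes from edges between the trees. An edge whose ends have ages $y,y'$ contributes $\bar F(y+y')$ instead of $\bar F(y)\bar F(y')$, which is no larger. So this event obeys the same bound.

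Outside this event, $u$ and $v$ are connected and the optimal path lies in $\mathsf{SWG}^u_m\cup\mathsf{SWG}^v_m$.

*Step 3: counting path vertices.* Suppose that draw $j$ finds a new vertex, of degree $d^{(j)}$, and that $v$ is still undiscovered. The optimal path to $v$ leaves the discovered set through the alive half-edge $h$ that minimises $R_h+Z_h$. Here $R_h$ is the residual lifetime of $h$. The variable $Z_h$ is the distance from the partner of $h$ to $v$ through undiscovered vertices.

Given the past, the $Z_h$ are exchangeable and independent of the $R_h$, and the $R_h$ are independent. New half-edges have the stochastically largest residual lifetimes. So each of them is the minimiser with probability at most $1/S_j$, and the new vertex is on the path with probability at most $d^{(j)}/S_j$.

By exchangeability of the draws,
$$\mathbb E\big[d^{(j)}/V_j;\ \text{draw }j\text{ is not a repeat}\big]\le1/j.$$
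Hence the expected number of path vertices other than $v$ found at draws $j\in[\zeta b,2m]$ with $S_j\ge cV_j$ is at most $C\log(3\Lambda/\zeta)$. The same holds from $v$. Finally, $M,M'\ge\zeta b$ with probability at least $1-2p\zeta b$. Taking $\zeta$ small and $\Lambda$ large proves the lemma. ∎

Write $W(x)=W_n(u,x)$ and $H(x)=H_n(u,x)$. For vertices $x,x'$, let $x_i,x_i'$ be their $i$th ancestors in the tree of optimal paths from $u$. Call $i$ *admissible* if $x_i,x'_i,u$ are distinct and
$$\max\{W(x_{i+1}),W(x'_{i+1})\}<\min\{W(x_i),W(x'_i)\}.$$
In the *switch at $i$*, the vertices $x_i$ and $x_i'$ exchange the parental half-edges to which they are attached. The two new edges get weights $W(x_i)-W(x'_{i+1})$ and $W(x_i')-W(x_{i+1})$.

A switch preserves all degrees and all distances from $u$. By admissibility, neither of $x_i,x_i'$ is an ancestor of the other. Therefore the switch exchanges $H(x)$ and $H(x')$, and it is an involution. It preserves counting measure times Lebesgue measure, as one sees by taking the distances $W(\cdot)$ and the non-tree weights as coordinates.

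**Lemma 2.5 (Switching).** *Let $x,x'$, with $W(x)\le W(x')<\infty$, be chosen as functions of the weighted graph $\omega$. Suppose that this choice, and the event on which it is made, are unaffected by the switches just defined. Then there is a weighted graph $\omega^*$ with the same law as $\omega$ such that either $\omega^*$ arises from $\omega$ by one switch, or $\omega^*=\omega$ and $H(x)\le H(x')$.*

*Proof.* The density of $\omega$ is proportional to $\prod_ef(y_e)$. Let $r_i$ be the factor by which the switch at $i$ multiplies it, with $r_i=0$ if $i$ is not admissible. For $i=0,1,\dots$ in turn, perform the switch with the Metropolis probability $r_i\wedge1$, and stop after the first switch. A switch at $i$ does not change $r_0,\dots,r_{i-1}$. So detailed balance holds, and $\omega^*$ has the law of $\omega$.

Suppose that $H(x)>H(x')$. Then there is a first $i$ with $W(x_{i+1})>W(x'_{i+1})$, and for it
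$$W(x'_{i+1})<W(x_{i+1})<W(x_i)<W(x'_i).$$
This $i$ is admissible. The new weights lie between the old ones and have the same sum, so $r_i\ge1$ by log-concavity. Hence some switch is performed. ∎

*Proof of Proposition 2.2.* Let $\mathcal E$ be the event that $u,v$ are connected and the balls are disjoint. By Lemmas 2.3 and 2.4, $\mathbb P(\mathcal E^c)$ is small when $A$ is large. Let $J_u,J_v$ count the vertices of the optimal path in the two balls. On $\mathcal E$ we have $H_n=J_u+J_v+L-1$.

Suppose that $v$ is connected to $u$ and lies outside the ball of $u$. Let $y$ be the last vertex of that ball, $z$ the last path vertex in it, and $w$ the successor of $z$ on the path. Then
$$W(z)\le W(y)<W(w),\qquad H(z)+1=H(w)=J_u.$$

Switches for the pair $(z,y)$ preserve $z$ and $y$, and switches for $(y,w)$ preserve $y$ and $w$. Both kinds preserve the path from $w$ to $v$, and they alter only edges with an end in the ball of $u$. So if $\omega$ and $\omega^*$ both lie in $\mathcal E$, then they have the same $J_v$ and $N_v$.

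Lemma 2.5 applied to $(z,y)$ gives $J_u(\omega)\le N_u(\omega^*)+1$. Now apply the same construction to $\omega^*$ from the side of $v$. This gives a graph $\omega^{**}$ with the law of $\omega$ such that, with probability at least $1-3\mathbb P(\mathcal E^c)$,
$$(J_u+J_v)(\omega)\le(N_u+N_v)(\omega^{**})+2.$$
Using $(y,w)$ instead gives, in the same way, a coupling with $(J_u+J_v)(\omega)\ge(N_u+N_v)(\omega^{**})$. Lemmas 2.3 and 2.4 complete the proof. ∎

## 3. Proof of Theorem 1.1

We may assume that $f$ is positive and continuous on $(0,\infty)$. Indeed, convolving $f$ with a narrow Gaussian density and conditioning on $[0,\infty)$ preserves log-concavity, and changes the law of the weighted graph arbitrarily little. Then $P(t,\cdot)$ is defined for every $t>0$. Log-concavity of $f$ gives
$$P(t,ds)P(t',ds')\ge P(t,ds')P(t',ds)\qquad(t<t',\ s<s'). \tag{3.1}$$
In particular, $N(t,r)$ is stochastically increasing in $t$. Write $\sigma(t,r)$ for its standard deviation.

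**Lemma 3.1 (Log-concavity).** *The mass function of $N(t,r)$ is log-concave, without internal zeros.*

*Proof.* For $s>r$, put $p_l(s)=\mathbb P(N(s,r)=l)$. The function $p_1$ integrates $P(s,\cdot)$ over $[0,r]$, whereas for $l\ge2$ the function $p_l$ integrates it over $(r,\infty)$. So (3.1) gives $p_1(s)p_l(s')\ge p_1(s')p_l(s)$ for $s<s'$.

Let $\pi_j$ be the law of $t_j$, started from $t$ and restricted to $(r,\infty)$. Clearly $\pi_1$ is below $\pi_0=\delta_t$ in the likelihood ratio order. A kernel satisfying (3.1) preserves this order, so $\pi_{j+1}$ is below $\pi_j$ for all $j$. Hence $\pi_{j+1}(p_1)\pi_j(p_l)\ge\pi_{j+1}(p_l)\pi_j(p_1)$. This says that
$$p_{j+2}(t)p_{j+l}(t)\ge p_{j+l+1}(t)p_{j+1}(t)\qquad(j\ge0,\ l\ge2),$$
which is the claim. ∎

Let $X$ have a log-concave mass function with largest mass $1/s$. The masses halve within distance $\lceil2s\rceil$ of the mode, and then decay geometrically on that scale. Also $s\le C(1+\operatorname{sd}X)$, by Chebyshev's inequality. Therefore
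$$\mathbb E|X-\mathbb EX|^4\le Cs^4\le C(1+\operatorname{sd}X)^4. \tag{3.2}$$

**Lemma 3.2 (Approximate additivity).** *Let $r_0>\dots>r_J\ge0$, and let $X_1,\dots,X_J$ be independent, with $X_j$ distributed as $N(r_{j-1},r_j)$. There is a coupling with $0\le\sum_jX_j-N(r_0,r_J)\le J-1$. Moreover,*
$$\Big|\sigma(r_0,r_J)-\Big(\sum_j\sigma(r_{j-1},r_j)^2\Big)^{1/2}\Big|\le4\sqrt J. \tag{3.3}$$

*Proof.* Take $J=2$, and condition on the trajectory before it enters $[0,r_1]$. The entry point is at most $r_1$. By (3.1), it stochastically dominates a sample from $P(r_1,\cdot)$. So the number of further steps is stochastically between $X_2-1$ and $X_2$. Induction and the quantile coupling give the first claim.

For $J=2$, the left side of (3.3) is thus at most $1$. Splitting the blocks into two halves shows that its worst value $e(J)$, over at most $J$ blocks, satisfies $e(2J)\le\sqrt2\,e(J)+1$. Together with $e(1)=0$, this gives (3.3). ∎

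**Lemma 3.3 (Normal approximation).** *Uniformly in $t$, $q$, $f$ and the law of $B$, we have $\sigma(t,0)^2\le C\,\mathbb EN(t,0)$. The standardised law of $N(t,0)$ tends to the standard normal law whenever $\sigma(t,0)\to\infty$.*

*Proof.* The chain has no atoms away from $0$. By dominated convergence, $r\mapsto\sigma(t,r)$ is therefore continuous on $[0,t)$ and tends to $0$ as $r\uparrow t$. Given a large $s$, we can thus cut $[0,t]$ from the top into $J$ blocks. Each has standard deviation $s$, except that the last may have less. By (3.3), the procedure ends with $J\le1+C\sigma^2/s^2$, where $\sigma=\sigma(t,0)$.

Take $s=\sigma^{3/4}$. Then $J=O(\sigma^{1/2})$, so the coupling error in Lemma 3.2 is $o(\sigma)$. By (3.2), the centred fourth moments of the blocks sum to $O(Js^4)=o(\sigma^4)$. Lyapunov's theorem gives the normal limit.

Next take $s$ to be a large constant. By (3.2), every full block then has mean at least $2$, since a smaller mean would force a mass of at least $1/6$. Lemma 3.2 gives $\mathbb EN(t,0)\ge J-1$ and $\sigma\le(s+4)\sqrt J$, which proves the first claim. ∎

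*Proof of Theorem 1.1.* Fix a small $\delta>0$ and take $q$ from Proposition 2.2. Define $t_*$ by $G(t_*)=1/2$, and put $m(t)=\mathbb EN(t,0)$. We first show that $m(t_0)-m(t_*)$ is tight in the modified tree.

The variable $D$ is stochastically at most $B+1\le2B$. Hence $\mathbb P(t_0\le t)\le2\varphi(K(t))\le2G(t)$, and $1/G(t_0)$ is tight. By (2.3), $m(t_0)\ge m(t_*)-O_{\mathbb P}(1)$.

In the other direction, $t_1$ is stochastically below $G$, because a child of the root is more likely to win when its own time $T$ is smaller. By (2.3) again, $m(t_1)\le m(t_*)+O_{\mathbb P}(1)$. Also $m(t_0)-m(t_1)$ is nonnegative with mean one. This proves the tightness.

The monotone coupling now gives $\hat N_q=N(t_*,0)+O_{\mathbb P}(1)$. Let $X_n$ be the sum of two independent copies of $N(t_*,0)$, and let $s_n$ be its standard deviation. By Proposition 2.2, for large $n$ and all $j$,
$$\mathbb P(X_n\le j-C_\delta)-2\delta\le\mathbb P(H_n\le j)\le\mathbb P(X_n\le j+C_\delta)+2\delta. \tag{3.4}$$

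Along a subsequence on which $s_n$ is bounded, $\sigma_n$ is bounded, and $|H_n-\mu_n|\le C'_\delta$ with probability $1-O(\delta)$.

Along a subsequence on which $s_n\to\infty$, Lemma 3.3 shows that $(H_n-\mathbb EX_n)/s_n$ is within Kolmogorov distance $O(\delta)$ of the standard normal law. Consequently
$$\mu_n=\mathbb EX_n+O(\delta)s_n,\qquad\sigma_n=(1+O(\delta))s_n. \tag{3.5}$$

Since $\delta$ is arbitrary, (a) and (b) follow. The bounds on $\mu_n$ and $\sigma_n$ follow from (3.4), since $s_n^2\le C\,\mathbb EX_n$ by Lemma 3.3 and $\mathbb EX_n\le C\log(1/q)$ by (2.3). ∎

## 4. Proof of Theorem 1.2

Fix $A$ and let $q=An^{-\alpha/(1+\alpha)}$, so that $q^{(1-\alpha)/\alpha}\asymp1/\nu_n$. From now on constants may depend on $A$, except for the one multiplying $I_n$.

The variable $\hat N_p-1$ equals one of $D$ independent copies of $N$, and $D$ is tight. By Proposition 2.2, it therefore suffices to bound $N$ from above at marking probability $q$, and from below at some marking probability $p\ge q$.

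### 4.1 Auxiliary estimates

Take $\eta<1-\alpha$ in (1.1). Let $S$ have the Sibuya law, given by $1-\mathbb E[(1-x)^S]=x^\alpha$. Then $\mathbb P(B\ge j)=c\,\mathbb P(S\ge j)(1+O(j^{-\eta}))$.

Conditioning on the position of the $i$th success gives, for $i=1,2,3$,
$$\mathbb P(\mathsf{Bin}(B,x)\ge i)=c\,\mathbb P(\mathsf{Bin}(S,x)\ge i)+O(x^{\alpha+\eta}).$$
Now $x\varphi'(x)$ and $-x^2\varphi''(x)/2$ are the probabilities that $\mathsf{Bin}(B,x)$ equals $1$ and $2$. Hence, as $x\downarrow0$,
$$\varphi(x)\asymp x^\alpha,\qquad\frac{x\varphi'(x)}{\varphi(x)}=\alpha+O(x^\eta),\qquad-\frac{x\varphi''(x)}{\varphi'(x)}=1-\alpha+O(x^\eta). \tag{4.1}$$

Let $\varphi_d(x)=\mathbb P(\mathsf{Bin}(B,x)\ge1,B\ge d)$. For all $d\ge1$ and $x\in(0,1)$,
$$x\varphi_d'(x)\le(\alpha+Cd^{-\eta})\varphi_d(x). \tag{4.2}$$
Indeed, the claim is a lower bound on $\mathbb P(\mathsf{Bin}(B,x)\ge2\mid\mathsf{Bin}(B,x)\ge1,B\ge d)$. For $S$ in place of $B$, this probability is nondecreasing in $d$ and equals $1-\alpha$ at $d=1$. Its numerator and denominator are expectations of nondecreasing functions that vanish below $d$. So passing from $S$ to $B$ changes it by a factor $1+O(d^{-\eta})$.

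Put $\hat f(\lambda)=\mathbb E[e^{-\lambda Y}]$, and fix $y_1$ in the interior of the support. Unimodality gives $f(y/s)\le Cf(y)$ for $y\le y_1$ and $s\ge1$. Also $\int_{y_1}^\infty e^{-\lambda y}dy\le C\hat f(\lambda)$ for $\lambda\ge1$. Substituting $y\mapsto y/s$ yields
$$\hat f(s\lambda)\le C\hat f(\lambda)/s\qquad(s,\lambda\ge1). \tag{4.3}$$
Together with $F(y)e^{-\lambda y}\le\hat f(\lambda)=\lambda\int F(z)e^{-\lambda z}dz$, this gives the formula for the order of $\lambda_n$ in Section 1.3. In particular $\lambda_n\ge c\log n$. Moreover $\lambda_n\asymp\log n$ under (F1), and $\lambda_n/\log n\to\infty$ otherwise.

Finally, $G(t+y)\ge\varphi(F(y)G(t))$. Since $\varphi$ is concave and $\varphi(x)>x$ on $(0,1)$, for $y=y(\delta)$ large this is at least $(1+c_\delta)G(t)$ whenever $G(t)\le1-\delta$. So, uniformly in the marking probability, the $(1-\delta)$-quantile $t^\delta$ of $G$ satisfies
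$$\int_0^{t^\delta}G(t)\,dt\le C_\delta. \tag{4.4}$$
In particular, $T$ is tight around its median.

### 4.2 The upper bound

Fix $\delta\in(0,1)$, and let $j$ satisfy $\alpha^j\lambda_n\le1$. We show that
$$\mathbb P(N>j)\le4\delta+C_\delta\alpha^j\lambda_n. \tag{4.5}$$
This gives $N\le h_n/2+O_{\mathbb P}(1)$.

*Step 1: an exponential envelope.* For $\lambda=C_\delta\lambda_n$, we claim that
$$G(y)\le\Gamma(y):=\min\{1,(1+\delta)qe^{\lambda y}\}\qquad(y\ge0).$$
The function $G$ is the increasing limit of the iterates of (2.1) started from zero. One iteration maps a function below $\Gamma$ to a function below $q+C(2q\hat f(\lambda))^\alpha e^{\alpha\lambda y}$. By (4.3), this is at most $(1+\delta)qe^{\lambda y}$ if $C_\delta$ is large. The claim follows.

*Step 2: pruning.* Given $t_i>0$, the individual $w_i$ has $l$ children with probability
$$l\,\mathbb P(B=l)(1-K(t_i))^{l-1}/\varphi'(K(t_i)).$$
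When $K(t_i)$ is small, it therefore has fewer than $d$ children with probability at most $C(dK(t_i))^{1-\alpha}$.

With $c$ as in (2.4), put $\bar d_i=e^{ci/2}$ for $i\ge i_0(\delta)$, and $\bar d_i=1$ for smaller $i$. Call an individual in generation $j$ *good* if its ancestor in generation $i$ has at least $\bar d_i$ children, for every $i<j$. For $i_0$ large, the probability that $N>j$ and $w_j$ is not good is at most $2\delta$.

*Step 3: comparison.* For $w$ in generation $j$, let $T_w$ be the time from its birth to the first mark in its subtree. The quantile coupling gives i.i.d. variables $\bar T_w\le T_w$ with distribution function $\Gamma$. Let $\bar w$ minimise birth time plus $\bar T_w$ among good individuals, and let $\bar T$ be the minimum.

If $N>j$ and $w_j$ is good, then $\bar T\le T$. In that case $\bar w$ is unmarked, since otherwise it would be the first marked individual. Given $\bar T_{\bar w}=0$, the individual $\bar w$ is unmarked with probability at most $\delta$. Hence
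$$\mathbb P(N>j)\le4\delta+\mathbb P(\bar T_{\bar w}>0,\ \bar T\le t^\delta).$$

Replace each $\bar T_w$ by $(\bar T_w-s)^+$, and call the new minimum $\bar T^s$. This multiplies $\Gamma$ by at most $e^{\lambda s}$. The distribution function of the minimum is obtained from $\Gamma$ by $j$ convolutions with $f$, each followed by one of the maps $\varphi_{\bar d_i}$. Since $\sum_i\bar d_i^{-\eta}<\infty$, (4.2) gives
$$\mathbb P(\bar T^s\le t)\le\exp(C_\delta\alpha^j\lambda s)\,\mathbb P(\bar T\le t).$$
On $\{\bar T_{\bar w}\ge s\}$ we have $\bar T^s\le\bar T-s$, and $\bar T^s\le\bar T$ always. Integrating over $t\in[0,t^\delta]$, we get
$$s\,\mathbb P(\bar T_{\bar w}\ge s,\ \bar T\le t^\delta)\le\big(e^{C_\delta\alpha^j\lambda s}-1\big)\int_0^{t^\delta}\mathbb P(\bar T\le t)\,dt. \tag{4.6}$$

To bound the integral, let $\Psi(G)=\varphi(f*G)$. Since $\varphi(x)\asymp x^\alpha$,
$$\mathbb P(\bar T\le t)\le\Psi^j(1)(t)\le Cq^{-\alpha^j}\Psi^j(q)(t)\le CG(t).$$
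Here $\Psi^j(q)(t)$ is the probability that a marked individual of generation $j$ is born by time $t$, and we used $\alpha^j\log(1/q)\le C\alpha^j\lambda_n\le C$. Now apply (4.4), divide (4.6) by $s$, and let $s\downarrow0$. This proves (4.5). ∎

### 4.3 The lower bound

Assume first (F1). The probability $\pi_j$ of a mark in generations $0,\dots,j$ satisfies $\pi_{j+1}\le q+\varphi(\pi_j)\le C\pi_j^\alpha$. Hence $\pi_j\le Cq^{\alpha^j}\le Ce^{-c\alpha^j\lambda_n}$, and $N\ge h_n/2-O_{\mathbb P}(1)$.

From now on assume (F2). For marking probability $p$, put
$$\rho_K=K/k,\qquad R=1/\rho_K,\qquad\beta(s)=\frac{\varphi(K(s))}{K(s)\varphi'(K(s))}=\beta+O(K(s)^\eta).$$
Write $K(t)$ both as $\int F(t-s)G(ds)$ and as $pF(t)+\int_0^tf(t-s)(G(s)-p)\,ds$. Since $G-p=g\,\beta(\cdot)\rho_K$, we obtain
$$\rho_K(t)=\int\rho(t-s)P(t,ds)=P(t,\{0\})\rho(t)+\int_{s>0}\beta(s)\rho_K(s)P(t,ds). \tag{4.7}$$

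The last edge of the ancestral line has weight $t_{N-1}$. The lower bound follows by combining the next two lemmas.

**Lemma 4.1 (Growth per step).** *For all sufficiently small $p$, with probability at least $1-\delta$,*
$$N\ge\frac{\log\min\{\lambda_n,1/\rho(t_{N-1})\}}{\log\beta}-CI_n-C_\delta.$$

*Proof.* Let $R_0$ be a large constant, and put $\tilde\varepsilon(z)=\varepsilon(\max\{z,R_0\}/2)\le\alpha/4$. For $z\ge R_0$, we claim that
$$f'+(1-\tilde\varepsilon(z))(z^2F-2zf)\ge0\quad\text{everywhere}. \tag{4.8}$$
There are three cases.

* Where $\rho\le2/z$, we have $f'=(1-\rho')f^2/F\ge(1-\tilde\varepsilon(z))f^2/F$, and $f^2/F+z^2F\ge2zf$.
* Where $\rho>2/z$ and $f'\ge0$, both terms are nonnegative.
* Where $f'<0$, the function $F$ is bounded below while $f$ and $f'$ are bounded, so it suffices to take $R_0$ large.

The last case also gives $f'+R_0^2F/2\ge0$ everywhere.

Convolving with $G(ds)$ shows that both inequalities hold with $k,K$ in place of $f,F$. Take $z=\max\{R(t),R_0\}$. Then $X:=(k'+R_0^2K)/k$ satisfies
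$$X\ge(1-\tilde\varepsilon(R))R,\qquad X\ge R_0^2\rho_K/2. \tag{4.9}$$
In the same way, $X_F:=(f'+R_0^2F)/f\ge1/(2\rho)$.

Where $K$ is small, (4.1) and (4.9) give
$$g'+R_0^2(G-p)\ge g\big(X-(1-\alpha+CK^\eta)R\big)\ge\gamma gX,$$
where $\gamma:=\alpha-\tilde\varepsilon(R)-CK^\eta\ge\alpha/2$.

Integrate by parts in $k'(t)=pf'(t)+\int_0^tf'(t-s)g(s)\,ds$. The boundary term at $s=t$ vanishes, and the one at $s=0$ is nonnegative. Adding $R_0^2K(t)$ and dividing by $k(t)$, we find that, when $K(t)$ is small,
$$X(t)\ge P(t,\{0\})X_F(t)+\int_{s>0}\gamma(s)X(s)P(t,ds). \tag{4.10}$$

By (2.4), there is $i_0=i_0(\delta)$ such that $K(t_{i_0})$ is small with probability close to one. Also $\mathbb P(N>i_0)\to1$ as $p\to0$.

We check that $X(t_{i_0})$ is tight. By (4.4), the set $\{\delta\le G\le1-\delta\}$ has length at most $C_\delta$. On this set $gX\le\varphi'(K)(k'+R_0^2K)\le C_\delta$. So $X(T)$ is tight. As $t_{i_0}$ is one of a tight number of copies of $T$, the variable $X(t_{i_0})$ is tight as well. By (4.9), so is $\rho_K(t_{i_0})$.

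By (4.7), $\beta^{i/2}\rho_K(t_i)\mathbf 1_{\{i<N\}}$ is a supermartingale from step $i_0$ on. Inequality (4.10) gives a second nonnegative supermartingale. With probability close to one, we therefore have
$$R(t_i)\ge c_\delta\beta^{i/2}\quad(i_0\le i<N),\qquad X_F(t_{N-1})\prod_{i_0<i<N}\gamma(t_i)\le C_\delta.$$

If $N\le\log\lambda_n/\log\beta$, then the first bound and (2.4) give
$$\sum_{i_0<i<N}\big(\tilde\varepsilon(R(t_i))+K(t_i)^\eta\big)\le CI_n+C_\delta.$$
The second bound then gives $1/\rho(t_{N-1})\le C_\delta\beta^Ne^{CI_n}$, as required. ∎

**Lemma 4.2 (The last edge).** *For every $\delta>0$ there is $p=p_n\ge q$ with $p_n\to0$ such that $\rho(t_{N-1})\le C_\delta/\lambda_n$ with probability at least $1-O(\delta)$.*

*Proof.* We show the marking probability as a subscript. Let $\nu=q^{-(1-\alpha)/\alpha}$ and let $\Lambda$ be a large constant. By (4.3), we can choose $\lambda\asymp\lambda_n$ with $\nu\hat f(\lambda)\ge2\Lambda$. Since $\hat f(\lambda)=\lambda\int F(y)e^{-\lambda y}dy$, there is $s>0$ with $\nu F(s)\ge\Lambda e^{\lambda s/2}$. Then
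$$q':=\varphi(qF(s))\ge qe^{\alpha\lambda s/2}. \tag{4.11}$$
Moreover, $q'\to0$ and $s\le2(\log\nu)/\lambda\to0$.

Use independent markings with probabilities $q$ and $q'$. In order of birth, individuals independently have probability $\varphi(qF(y))$ of having a $q$-marked child along an edge of weight at most $y$. Since $\rho(y)=o(y)$, there is $y_1>0$ with $F(y)/F(s)\ge(y/s)^{2/\alpha}$ for $s\le y\le y_1$. Hence, for $y\ge s$,
$$\mathbb P(T_q>T_{q'}+y)\le\frac{q'}{\varphi(qF(y))}\le C\Big(\frac s{\min\{y,y_1\}}\Big)^2.$$
By this bound and (4.4), there is an interval $\mathcal J$ of length at most $C_\delta$ that contains each $T_p$, $p\in[q,q']$, with probability at least $1-\delta$. Furthermore,
$$\int_{\mathcal J}(G_{q'}-G_q)\,dt\le\mathbb E\min\{(T_q-T_{q'})^+,C_\delta\}\le C_\delta s. \tag{4.12}$$

Define $\mathcal Th=(1-p)\varphi'(K)\,(f*h)$. Differentiating (2.1) in $p$ gives
$$p\,\partial_pG\ge p(1-G)+\mathcal T(p\,\partial_pG).$$
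On $\{N=j\}$, the density of $T$ is $\mathcal T^{j-1}g_1$, where $g_1=p(1-p)\varphi'(K)f$. Since $G$ is nondecreasing, $\mathcal T(p(1-G))\ge g_1\rho\,(1-G)$. Iterating these inequalities, we get
$$\int_{\mathcal J}p\,\partial_pG\,dt\ge\mathbb E_p\big[\rho(t_{N-1})(1-G(t_{N-1}));\ N\ge1,\ T\in\mathcal J\big].$$
Integrate against $dp/p$ over $[q,q']$. By (4.11) and (4.12), the right side is at most $C_\delta/\lambda_n$ for some $p$ in this range. Finally, $1-G(t_{N-1})\ge1-G(T)\ge\delta$ with probability at least $1-\delta-p$. Markov's inequality completes the proof. ∎

This proves Theorem 1.2. ∎

## 5. Proof of Theorem 1.3

Take $q$ as in Section 4. Write $\theta=\theta_n$ and
$$U=\log(1/\theta),\qquad V=\int_{x_0}^U\frac{dx}{a(x)}\ge c\log U,\qquad c_0=\frac{(1-\alpha)^2}{\alpha(\log\beta)^3}.$$
By (3.5), it suffices to prove that $\sigma(t_*,0)^2\sim c_0V$.

For small $t$, we write $x=\log(1/t)$ and $a=a(x)$. The assumptions on $a$ give, for $0<w\le1$,
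$$w^2\le\frac{\rho(tw)}{\rho(t)}\le w,\qquad w-\frac{\rho(tw)}{\rho(t)}\le\frac Cx\,w\log\frac1w. \tag{5.1}$$
Also $\beta(s)=\beta+O(t)$ for $s\le t$, because $K\le F$.

**Lemma 5.1 (The growth rate).** *For all small $t$, we have $c\rho(t)\le\rho_K(t)\le\rho(t)$. If also $t\ge C\theta$, then*
$$\rho_K(t)=(1-\alpha)\rho(t)\big(1+O(e(t))\big),\qquad e(t):=1/x+\theta/t+e^{-ca},$$
*and $P(t,\{0\})\le Ce^{-ca}$.*

*Proof.* The first identity in (4.7) gives $\rho_K\le\rho$. Start the chain at $t$, let $Y_i=t_{i-1}-t_i$, and put
$$\Sigma=\mathbb E\sum_{i<N}\rho_K(t_i)=\mathbb E\sum_{i\le N}\rho(Y_i).$$
By (4.7), $\mathbb E[\rho(Y_i);i\le N]\le\beta^{-(i-1)/2}\rho(t)$. Since $w\log(1/w)\le C\sqrt w$, the first part of (5.1) and Jensen's inequality show that $\mathbb E\sum_i(Y_i/t)\log(t/Y_i)\le C$. As $\sum_iY_i=t$, the second part of (5.1) yields $\Sigma=\rho(t)(1+O(1/x))$.

Summing (4.7) along the chain gives $\Sigma=\mathbb E\rho(Y_N)+(\beta+O(t))(\Sigma-\rho_K(t))$. Thus
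$$\rho_K(t)=(1-\alpha+O(t))\Sigma+(\alpha+O(t))\,\mathbb E\rho(Y_N).$$
This proves $\rho_K\ge c\rho$. It remains to bound $\mathbb E\rho(Y_N)$.

Put $a_*=a(\log(1/(2\theta)))$. Then $G(2\theta)\ge\varphi(qF(2\theta))\ge cq2^{\alpha a_*}$. For small $s\ge C\theta$, with $C$ large,
$$K(s)\ge F(s-2\theta)G(2\theta)\ge(1-2\theta/s)^{a_*}F(s)G(2\theta)\ge cqF(s)2^{\alpha a_*/2}.$$
Since $P(s,\{0\})\rho(s)=\rho_K(s)\,qF(s)/K(s)$ and $a_*\ge a$, we obtain the bound on $P(t,\{0\})$. We also obtain $\mathbb E\rho(Y_N)\le\rho(C\theta)+Ce^{-ca}\Sigma$, which completes the proof. ∎

**Lemma 5.2 (One step).** *Start the chain at $t$, and let $w=t_1/t$. If $t\to0$ and $t/\theta\to\infty$, then $w\to\alpha$ in probability. If moreover $t\ge U\theta$, then $\sqrt a\,(w/\alpha-1)$ converges, with all moments, to a centred normal variable with variance $(1-\alpha)^2/\alpha$.*

*Proof.* The atom at zero is negligible by Lemma 5.1. On $(0,1)$, the density of $w$ is proportional to
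$$\frac{F(t-tw)\,(G(tw)-q)}{\rho(t-tw)\,\beta(tw)\,\rho_K(tw)}.$$
The logarithmic derivative of the numerator is $t/(\beta(tw)\rho_K(tw))-t/\rho(t-tw)$. For a small fixed $w_0$, Lemma 5.1 and (5.1) show that it is

* at least $ca/w$ on $(0,w_0]$;
* at most $-ca/(1-w)$ on $[1-w_0,1)$;
* equal to $a\big[\frac{\alpha}{(1-\alpha)w}-\frac1{1-w}+O(e(t))\big]$ in between.

The main term in the bracket is decreasing. It vanishes at $w=\alpha$, where its derivative is $-1/(\alpha(1-\alpha)^2)$. The denominator is asymptotically constant near $\alpha$, and it is everywhere at least $cw^2(1-w)^2$ times its value at $\alpha$.

Both claims now follow by Laplace's method. For the second, note that $t\ge U\theta$ and $a=O(x)$ imply $e(t)=o(a^{-1/2})$. ∎

*Proof of Theorem 1.3.* By (4.7),
$$\mathcal M_i=\rho_K(t_i)\prod_{1\le l\le i}\beta(t_l)$$
is a martingale, provided that at absorption we set $\mathcal M_N=\rho(t_{N-1})\prod_{1\le l<N}\beta(t_l)$. Consider the relative increment $\xi=\mathcal M_{i+1}/\mathcal M_i-1$ from a small state $t\ge U\theta$. By Lemma 5.1, it is bounded, and it equals $w/\alpha-1+o(a^{-1/2})$ when $w\ge w_0$. Lemma 5.2 therefore gives
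$$\mathbb E\xi^2=(1+o(1))\frac{(1-\alpha)^2}{\alpha a},\qquad\mathbb E\xi^4=O(a^{-2}). \tag{5.2}$$

Fix a large $L$. Choose $t_L$ small and $C_L$ large, and split $[0,t_*]$ into four zones.

*Zone $[U\theta,t_L]$.* Consider a block $[r,t]$ with $\int_{\log(1/t)}^{\log(1/r)}dx/a(x)=L'\le L$, and let $t\to0$. The function $a$ varies by a bounded factor over the block. Crossing the block takes $O_L(a)$ steps, as long as the ratios $w$ stay near $\alpha$. Each step leaves a fixed neighbourhood of $\alpha$ with probability $O(a^{-2})$. So w.h.p. all ratios are close to $\alpha$, and the sum of $1/a$ along the trajectory tends to $L'/\log\beta$.

By (5.2) and the martingale central limit theorem, the increment of $\log\mathcal M$ over the block is asymptotically normal with variance $c_0L'(\log\beta)^2$. On the other hand, w.h.p. this increment equals
$$N(t,r)\log\beta+\log\frac{\rho(r)}{\rho(t)}+O(1),$$
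with an error bound that does not depend on $L$. So $N(t,r)$ is tight after centring, and (3.2) makes its centred square uniformly integrable. Hence $\sigma(t,r)=\sqrt{c_0L'}+O(1)$ when $t_L$ is small enough. We cut this zone into blocks with $L'=L$, and one remainder.

*Zone $[C_L\theta,U\theta]$.* Cut it into $O(1+(\log U)/L)$ blocks with $\log(t/r)\le L$. By Lemma 5.2, with probability at least $1/2$ all ratios in a block lie in $\alpha(1\pm1/L)$. The number of steps is then determined up to $O(1)$. By (3.2), each block has standard deviation $O(1)$.

*Zone $[0,C_L\theta]$.* By (4.7) and $\rho_K\asymp\rho$, we have $\mathbb EN(C_L\theta,\theta)=O_L(1)$. The inequality $G(\theta)\le q+C(G(\theta)/\nu_n)^\alpha$ gives $G(\theta)\le Cq$. So $\mathbb EN(\theta,0)=O(1)$ by (2.3).

*Zone $[t_L,t_*]$.* Iterating $G(t)\ge c(F(t/2)G(t/2))^\alpha$ gives, uniformly in $q$,
$$\log G(t_L)\ge-C+\sum_{j\ge1}\alpha^j\log F(2^{-j}t_L)>-\infty.$$
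So $\mathbb EN(t_*,t_L)=O_L(1)$ by (2.3).

By (3.2), each of the last two zones has standard deviation $O_L(1)$. The integral of $1/a$ over the first zone is $V-o(V)$. Since $\log U=O(V)$, there are $O(1+V/L)$ blocks in all, and their variances sum to $V(c_0+O(L^{-1/2})+o(1))$. By (3.3),
$$\sigma(t_*,0)^2/V=c_0+O(L^{-1/2})+o(1).$$
Letting $L\to\infty$ completes the proof. ∎
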